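# An elementary proof of the Baranov–Belov theorem on Gabor frames of hyperbolic secant type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(t)=(e^{at}+e^{-bt})^{-1}$ with $\operatorname{Re}a,\operatorname{Re}b>0$, and let $\Lambda\subset\mathbb R$ be separated. Baranov and Belov proved that the Gabor system of $g$ over $\Lambda\times\alpha\mathbb Z$, or over $\alpha\mathbb Z\times\Lambda$, is a frame if and only if $D^-(\Lambda)>\alpha$. We give a short self-contained proof. Sufficiency follows from the partial fraction expansion of one finite product. Necessity follows from a cutoff estimate and a dimension count.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $S\subset\mathbb R^2$, let
$$\mathcal G(g,S)=\{e^{2\pi iyt}g(t-x):(x,y)\in S\}.$$
A set $\Lambda\subset\mathbb R$ is *separated* if distinct points of $\Lambda$ are at distance at least some $\delta>0$. Its lower Beurling density is
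$$D^-(\Lambda)=\lim_{L\to\infty}\ \inf_{y\in\mathbb R}\frac{\#(\Lambda\cap[y,y+L])}{L}.$$
Let $\mathcal H$ be the class of functions
$$g(t)=\frac1{pe^{at}+qe^{-bt}},\qquad \operatorname{Re}a,\ \operatorname{Re}b>0,\quad p,q\in\mathbb C\setminus\{0\},$$
whose denominator has no real zero. The last condition is automatic when $p=q=1$.

**Theorem** (Baranov and Belov [2, Theorem 1.1 and the remark after it]). *Let $g\in\mathcal H$, let $\alpha>0$, and let $\Lambda\subset\mathbb R$ be separated. The following are equivalent:*

*(i) $\mathcal G(g,\Lambda\times\alpha\mathbb Z)$ is a frame for $L^2(\mathbb R)$;*

*(ii) $\mathcal G(g,\alpha\mathbb Z\times\Lambda)$ is a frame for $L^2(\mathbb R)$;*

*(iii) $D^-(\Lambda)>\alpha$.*

The atoms in [2] are written $e^{-2\pi iyt}g(x-t)$. They are the complex conjugates of our atoms for the window $\overline{g(-t)}\in\mathcal H$, so the convention does not matter.

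### Previous proofs

Janssen and Strohmer [11] settled the case of the ordinary hyperbolic secant on lattices by reducing it to the Gaussian. For irregular $\Lambda$, two approaches are known to me.

*Reduction to the Gaussian.* Gröchenig, Romero and Stöckler [8] used this approach for the ordinary secant, and Baranov and Belov [2] used it for the full theorem. The proof in [2] identifies the shift-invariant space of $g$ with a space of Cauchy transforms. It then identifies that space with a small Fock space, using a two-sided version of the description of complete interpolating sequences in [3]. Finally it passes to a complex Gaussian window and applies the Lyubarskii–Seip–Wallstén sampling theorem.

*Counting zeros.* A second proof for the ordinary secant [9] combines Beurling's weak limits, Sjöstrand's version of Wiener's lemma, and Jensen's formula for meromorphic functions. Ulanovskii and Zlotnikov [15] extended this method to rational functions of an exponential, and remarked that complex exponents can also be treated. The method gives sufficiency. Strictness of the inequality in (iii) requires in addition a Balian–Low theorem for irregular sets [1, 7].

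More recently, the lattice problem was solved for all continuous integrable totally positive windows [4], a class that does not cover the general complex parameters above. Gagnaire [5] obtained frames for secant type windows over products of two irregular sets, under a condition that does not reach the critical density.

### What is new

The contribution of this paper is the proof, which uses none of the results above. Its main step is Lemma 2. There, the finite product (6) gives an explicit approximate left inverse for the matrices that govern the frame property. Excess density produces a gain of order $e^{-\mathrm{const}\cdot N^2}$ in a product of $2N$ factors, so it is enough to estimate each factor up to a constant.

No auxiliary function spaces, infinite products, weak limits, Wiener-type lemmas or density theorems are needed. Besides Parseval's identity and linear algebra, we use Schur's test and, to compute $\hat g$, one residue.

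The surrounding ideas are known, and we prove them in the form we need. Lemma 1 is the fiberization of Ron and Shen [13]; see also [8]. Gröchenig and Stöckler [10] constructed left inverses row by row for totally positive windows of finite type. Section 4 is a direct version of the dilation strategy of [1, 7], with cutoffs as in Sjöstrand [14] and a dimension count in the spirit of Landau [12]. The description of complete interpolating sequences in [2, Theorem 1.2] is a separate result, which we neither use nor reprove.

## 2. Reduction to matrices

Sections 2–4 prove that (i) and (iii) are equivalent. Section 5 treats (ii).

The unitary map $Uf(t)=\alpha^{-1/2}f(t/\alpha)$ preserves $\mathcal H$ and takes $\mathcal G(g,\Lambda\times\alpha\mathbb Z)$ to $\mathcal G(Ug,\alpha\Lambda\times\mathbb Z)$. Since $D^-(\alpha\Lambda)=D^-(\Lambda)/\alpha$, we may assume $\alpha=1$. Multiplying $g$ by a constant, we may also assume $q=1$. Thus
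$$g(t)=\frac{e^{bt}}{1+pe^{ct}},\qquad c=a+b,\qquad \sigma:=\operatorname{Re}c>0 .$$
The letter $C$ denotes constants depending only on $g$ and $\delta$. We write $t_+=\max(t,0)$, and $\asymp$ means equality up to factors bounded above and below by positive constants. We have
$$|1+pe^{ct}|\asymp e^{\sigma t_+}\quad(t\in\mathbb R),\qquad |1-e^{cn}|\asymp e^{\sigma n_+}\quad(n\in\mathbb Z\setminus\{0\}).\tag{1}$$
Indeed, in each case the ratio of the two sides is continuous, never vanishes, and has finite positive limits at $\pm\infty$. In particular $g'/g$ is bounded, and with $\kappa=\frac12\min(\operatorname{Re}a,\operatorname{Re}b)$,
$$(1+|t|)\,|g(t)|+|g'(t)|\le Ce^{-\kappa|t|}.\tag{2}$$

Schur's test says that a matrix whose absolute row and column sums are at most $M$ has norm at most $M$ on $\ell^2$. We use it in the following form.

**(S)** *If a matrix is indexed by two separated sets $X,Y\subset\mathbb R$, and its $(x,y)$ entry has modulus at most $\eta e^{-\kappa|x-y|}$, then its norm is at most $\eta$ times a constant depending only on $\kappa$ and the separation constants.*

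For $x\in\mathbb R$, define $P_x:\ell^2(\mathbb Z)\to\ell^2(\Lambda)$ by
$$(P_xu)_\lambda=\sum_{n\in\mathbb Z}g(x+n-\lambda)\,u_n .$$
By (2) and (S), $\|P_x\|\le C$, and $P_x$ is norm continuous in $x$.

**Lemma 1.** *The system $\mathcal G(g,\Lambda\times\mathbb Z)$ is a frame if and only if there is $A>0$ such that*
$$\|P_xu\|\ge A\|u\|\qquad\text{for all }x\in\mathbb R,\ u\in\ell^2(\mathbb Z).\tag{3}$$

*Proof.* For $f\in L^2(\mathbb R)$, put $f_x=(\overline{f(x+n)})_{n\in\mathbb Z}$. For fixed $\lambda$, the numbers $\int\overline{f(t)}\,g(t-\lambda)e^{2\pi imt}\,dt$, $m\in\mathbb Z$, are the Fourier coefficients of the $1$-periodic function $x\mapsto(P_xf_x)_\lambda$. By Parseval's identity, for any interval $J$ of length $1$,
$$\sum_{\lambda,m}\big|\langle f,e^{2\pi im\,\cdot}g(\cdot-\lambda)\rangle\big|^2=\int_J\|P_xf_x\|^2\,dx,\qquad \|f\|^2=\int_J\|f_x\|^2\,dx .$$
So the upper frame bound always holds, and (3) gives the lower frame bound $A^2$.

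Conversely, suppose $A^2$ is a lower frame bound. Given $y$ and $u$, take $J=[y,y+1)$. Choose $f$ with $f_x=u$ for $x\in[y,y+h)$ and $f_x=0$ on the rest of $J$. Dividing by $h$ and letting $h\to0$ gives $\|P_yu\|\ge A\|u\|$. ∎

## 3. Sufficiency

We show that, on the integers, the unit impulse can be approximated by a bounded combination of finitely many of the available translates of $g$.

**Lemma 2.** *Let $D^-(\Lambda)>1$ and $\eta>0$. There is a constant $B$ such that for every $s\in\mathbb R$ there is a function*
$$R_s(t)=\sum_{\lambda\in\Lambda,\ |\lambda-s|\le B}d_{s,\lambda}\,g(t+s-\lambda),\qquad |d_{s,\lambda}|\le B,$$
*satisfying*
$$R_s(0)=1,\qquad |R_s(n)|\le\eta\,e^{-\kappa|n|}\quad(n\in\mathbb Z\setminus\{0\}).\tag{4}$$

*Proof.* Since $D^-(\Lambda)>1$, there are $\theta\in(0,1)$ and $K>0$ such that every open interval of length $L$ contains at least $(L-K)/\theta$ points of $\Lambda$. Enumerate $\Lambda-s$ as $\dots<\mu_{-1}<0\le\mu_0<\mu_1<\cdots$. At most $|k|$ of these points lie strictly between $0$ and $\mu_k$, so
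$$|\mu_k|\le\theta|k|+K\qquad(k\in\mathbb Z).\tag{5}$$
For an integer $N\ge1$ to be chosen, put
$$R_s(t)=\frac{g(t-\mu_0)}{g(-\mu_0)}\prod_{0<|k|\le N}\varphi_k(t),\qquad \varphi_k(t)=\frac{1-e^{c(t-k)}}{1-e^{-ck}}\cdot\frac{1+pe^{-c\mu_k}}{1+pe^{c(t-\mu_k)}} .\tag{6}$$

*Values at the integers.* Clearly $R_s(0)=1$, and $R_s(n)=0$ for $0<|n|\le N$. For $|n|>N$, (1) gives $|\varphi_k(n)|\le Ce^{\sigma E_k}$, where
$$E_k=(n-k)_+-(-k)_++(-\mu_k)_+-(n-\mu_k)_+\le\begin{cases}(\mu_k)_+-k_+,& n>N,\\ (-\mu_k)_+-(-k)_+,& n<-N.\end{cases}$$
In the first case we used $(n-k)_+=n-k$, $(n-\mu_k)_+\ge n-\mu_k$, and $t+(-t)_+=t_+$. In the second we used $(n-k)_+=0$.

For $k\ne0$, the point $\mu_k$ has the sign of $k$. Hence $E_k\le0$ if $k$ and $n$ have opposite signs. If they have the same sign, then (5) gives $E_k\le|\mu_k|-|k|\le K-(1-\theta)|k|$. Therefore
$$\prod_{0<|k|\le N}|\varphi_k(n)|\le C^{2N}\exp\Big(\sigma KN-\tfrac12\sigma(1-\theta)N^2\Big)\qquad(|n|>N),$$
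and the right side tends to $0$ as $N\to\infty$. Since $0\le\mu_0\le K$, the remaining factor $|g(n-\mu_0)/g(-\mu_0)|$ is at most $e^{-\kappa|n|}$ times a constant depending only on $g$ and $K$. So we can fix $N$, independently of $s$, such that (4) holds.

*Expansion in translates.* The function $e^{-bt}R_s(t)$ is a rational function of $w=e^{ct}$, with numerator of degree $2N$ and denominator $\prod_{|k|\le N}(1+pe^{-c\mu_k}w)$. The $2N+1$ roots of the denominator are distinct, because their moduli $e^{\sigma\mu_k}/|p|$ are distinct. Expanding in partial fractions and multiplying by $e^{bt}$ gives
$$R_s(t)=\sum_{|k|\le N}d_k\,g(t-\mu_k).$$
Since the roots are simple, the coefficients $d_k$ are continuous functions of $(\mu_{-N},\dots,\mu_N)$. This vector lies in the compact set defined by $|\mu_k|\le N+K$ and $\mu_{k+1}-\mu_k\ge\delta$, which does not depend on $s$. So the $d_k$ and $\mu_k$, $|k|\le N$, are bounded uniformly in $s$. Writing $\lambda=s+\mu_k$ finishes the proof. ∎

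**Proof of (iii) ⇒ (i).** Let $Q_x$ be the matrix $(d_{x+m,\lambda})_{m\in\mathbb Z,\,\lambda\in\Lambda}$, with entry $0$ when $|x+m-\lambda|>B$. By (S), $\|Q_x\|\le CBe^{\kappa B}$ for all $x$. Moreover,
$$(Q_xP_x)_{m,n}=\sum_\lambda d_{x+m,\lambda}\,g(x+n-\lambda)=R_{x+m}(n-m).$$
By (4) and (S), $\|Q_xP_x-I\|\le C\eta$. Choose $\eta$ so that this is at most $\frac12$. Then
$$\|u\|\le2\|Q_xP_xu\|\le 2CBe^{\kappa B}\,\|P_xu\|$$
for all $x$ and $u$, which is (3). ∎

## 4. Necessity

**Proof of (i) ⇒ (iii).** Suppose that (3) holds with $A>0$, but $D^-(\Lambda)\le1$. We replace $\mathbb Z$ by a slightly denser lattice $\rho\mathbb Z$, show that the lower bound survives, and then count dimensions.

Let $0<\varepsilon\le\frac12$ and $\rho=1-\varepsilon^2$. Define matrices indexed by $\lambda\in\Lambda$ and $n\in\mathbb Z$ by
$$T_{\lambda,n}=g(\rho n-\lambda),\qquad W_{\lambda,n}=|\rho n-\lambda|\,|g(\rho n-\lambda)| .$$
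By (2) and (S), both have norm at most $C$. As before, $C$ does not depend on $\varepsilon$.

*Step 1. Every finitely supported sequence $u$ satisfies*
$$A\|u\|\le\|Tu\|+C\varepsilon\|u\|.\tag{7}$$

Fix a $C^1$ function $\psi_0$ supported in $[-1,1]$ with $\|\psi_0\|_2=1$, and put $\psi(t)=\varepsilon^{1/2}\psi_0(\varepsilon t)$. Then
$$\|\psi\|_2=1,\qquad \|\psi(\cdot+h)-\psi\|_2\le|h|\,\|\psi'\|_2\le C\varepsilon|h|.\tag{8}$$
For $s\in\mathbb R$, let $u^s_n=\psi(\rho n-s)\,u_n$, so that $\int\|u^s\|^2\,ds=\|u\|^2$.

Put $x=-\varepsilon^2s/\rho$. If $u_n^s\ne0$, then $|\rho n-s|\le1/\varepsilon$, and so
$$|(x+n)-\rho n|=\varepsilon^2|\rho n-s|/\rho\le2\varepsilon .$$
By (2), in these columns the entries of $P_x-T$ have modulus at most $C\varepsilon e^{-\kappa|\rho n-\lambda|}$. Hence (3) and (S) give
$$A\|u^s\|\le\|P_xu^s\|\le\|Tu^s\|+C\varepsilon\|u^s\|.\tag{9}$$
Next,
$$(Tu^s)_\lambda=\psi(\lambda-s)\,(Tu)_\lambda+\sum_n\big(\psi(\rho n-s)-\psi(\lambda-s)\big)\,g(\rho n-\lambda)\,u_n .$$
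By (8) and the triangle inequality, the $L^2(ds)$ norm of this expression is at most $|(Tu)_\lambda|+C\varepsilon\,(W|u|)_\lambda$, where $|u|=(|u_n|)_n$. Taking the $\ell^2$ norm in $\lambda$ gives
$$\Big(\int\|Tu^s\|^2\,ds\Big)^{1/2}\le\|Tu\|+C\varepsilon\|u\| .$$
Now (7) follows by taking $L^2(ds)$ norms in (9).

*Step 2. Counting.* Fix $r>0$ and a number $D$ with $D^-(\Lambda)<D<1/\rho$. There are arbitrarily long intervals $J=[y,y+L]$ containing at most $DL$ points of $\Lambda$. The interval $J'=[y+r,\,y+L-r]$ contains at least $(L-2r)/\rho-1$ points of $\rho\mathbb Z$, and this exceeds $DL$ when $L$ is large.

A homogeneous linear system with more unknowns than equations has a nonzero solution. So there is $u\ne0$, supported on $\{n:\rho n\in J'\}$, such that $(Tu)_\lambda=0$ for all $\lambda\in\Lambda\cap J$. For $\lambda\notin J$ we have $|\rho n-\lambda|\ge r$ on the support of $u$, so $|(Tu)_\lambda|\le(W|u|)_\lambda/r$. Thus $\|Tu\|\le C\|u\|/r$, and (7) gives
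$$A\le C/r+C\varepsilon .$$
Letting $r\to\infty$ and then $\varepsilon\to0$ contradicts $A>0$. ∎

## 5. Exchanging time and frequency

The Fourier transform $\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}\,dt$ is unitary (see, for example, [6]). It takes $e^{2\pi i\lambda t}g(t-\alpha m)$ to a unimodular multiple of $e^{-2\pi i\alpha m\xi}\,\hat g(\xi-\lambda)$. So (ii) for $g$ is equivalent to (i) for $\hat g$, and it remains to check that $\hat g\in\mathcal H$.

Put $\tau=2\pi i/c$, so that $\operatorname{Im}\tau>0$. The meromorphic function $g(z)=e^{bz}/(1+pe^{cz})$ satisfies $g(z+\tau)=e^{b\tau}g(z)$. Its poles are simple and form a progression $z_0+\tau\mathbb Z$. None of them is real, so we may take $0<\operatorname{Im}z_0<\operatorname{Im}\tau$.

For $\xi\in\mathbb R$, integrate $g(z)e^{-2\pi i\xi z}$ around the parallelogram with vertices $\pm L$ and $\pm L+\tau$. On the two short sides $|e^{cz}|=e^{\pm\sigma L}$, so the integrand tends to $0$ uniformly there as $L\to\infty$. We obtain
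$$\big(1-e^{b\tau}e^{-2\pi i\tau\xi}\big)\,\hat g(\xi)=\gamma\,e^{-2\pi iz_0\xi},\qquad \gamma=2\pi i\operatorname{Res}_{z_0}g\ne0 .$$
Equivalently,
$$\big(e^{-b'\xi}-e^{b\tau}e^{a'\xi}\big)\,\hat g(\xi)=\gamma,\qquad a'=2\pi i(z_0-\tau),\quad b'=-2\pi iz_0 .$$
Both $a'$ and $b'$ have positive real part. The bracket has no real zero, because $\gamma\neq0$. Hence $\hat g\in\mathcal H$, and the Theorem is proved. ∎
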